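\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathbb H}
\newcommand{\calH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Tol}{Tol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
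\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Almost-Fuchsian representations from a modular equation]{Almost-Fuchsian representations in $\PU(2,1)$ from a modular differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bronstein: for fixed $d$ and large $g$, the genus $g$ surface group has almost-Fuchsian representations in $\PU(2,1)$ of Toledo invariant $2-2g+\frac23d$, whose equivariant minimal surface is holomorphic and has arbitrarily small second fundamental form. The homogeneous coordinates of our holomorphic map are three solutions of an explicit linear ordinary differential equation, and no partial differential equation has to be solved. The proof gives the bound $\|\II\|^2\leq Cd/g$, whose order is optimal, and it allows $d$ to grow linearly with $g$.
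\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq2$. A representation $\rho:\pi_1\Sigma_g\to\PU(2,1)$ has a Toledo invariant $\Tol(\rho)\in\frac23\Z\cap[2-2g,2g-2]$, which determines its connected component in the character variety, see Xia~\cite{Xia00}. At the two extreme values, $\rho$ preserves a complex geodesic of $\H^2_\C$, by Toledo~\cite{Tol89}. Following an idea of Uhlenbeck~\cite{Uhl83}, one calls $\rho$ \emph{almost-Fuchsian} when it has an equivariant minimal immersion whose second fundamental form has norm less than $1$. Bronstein proved that this happens, with a holomorphic immersion, in the components next to an extreme one.

\begin{theorem*}[A, Bronstein~\cite{Bro24}]
Fix an integer $d>0$ and a real number $\eta>0$. For all sufficiently large $g$, there are an almost-Fuchsian representation $\rho:\pi_1\Sigma_g\to\PU(2,1)$ and a $\rho$-equivariant holomorphic immersion $f:\widetilde\Sigma_g\to\H^2_\C$ such that
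\[
\sup\|\II_f\|^2<\eta\quad\text{and}\quad\Tol(\rho)=2-2g+\frac23d\,.
\]
\end{theorem*}

Here, as in~\cite{Bro24}, the complex structure on $\Sigma_g$ is part of the construction. We give an elementary proof of this theorem, in the following quantitative form.

\begin{theorem*}[B]
There are absolute constants $\eps,C>0$ with the following property. For all integers $g\geq2$ and $1\leq d\leq\eps g$, there are a complex structure on $\Sigma_g$, a representation $\rho:\pi_1\Sigma_g\to\PU(2,1)$ and a $\rho$-equivariant holomorphic immersion $f:\widetilde\Sigma_g\to\H^2_\C$ such that
\[
\sup\|\II_f\|^2\leq C\,\frac dg\quad\text{and}\quad\Tol(\rho)=2-2g+\frac23d\,.
\]
\end{theorem*}

Almost-Fuchsian representations are convex-cocompact~\cite{Bro26}, and a representation which lifts to $\SU(2,1)$ has integer Toledo invariant~\cite{GKL01}. These two facts, which play no role in our proofs, give the following consequence.

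\begin{corollary}
There is $\eps'>0$ such that, whenever $1\leq d\leq\eps'g$, the component of Toledo invariant $2-2g+\frac23d$ contains convex-cocompact representations. If $3$ does not divide $d$, they do not lift to $\SU(2,1)$.
\end{corollary}

\subsection{Comparison with the original proof}
Bronstein obtains $f$ by solving its curvature equations, a coupled nonlinear elliptic system, with the Schauder fixed point theorem. This requires a study of the Gauss equation with prescribed volume, covers with a uniform spectral gap, which come from Magee--Naud--Puder~\cite{MNP22}, and holomorphic sections whose mean and sup norms stay comparable as $g$ grows.

We use none of these. We write down a third order linear equation on the upper half-plane, invariant under the modular group and depending on the two small parameters
\[
\alpha=\frac1{12g-6}\,,\qquad\delta=\frac d{12g-6}\,.
\]
For $\alpha=\delta=0$, two of its solutions are $1$ and $\tau$, and they parametrize a complex geodesic. The parameter $\alpha$ closes up the cusp, and $\delta$ bends the curve away from the geodesic. A trace computation gives an invariant Hermitian form of signature $(2,1)$. The series expansions of the solutions at the cusp then show that, near a fundamental domain of the modular group, the curve lies within $O(\sqrt\delta)$ of a complex geodesic. Cauchy's estimates turn this into the bound on $\II_f$.

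The 2024 version of~\cite{Bro24} suggests, at the end of its last section, that one should be able to let $d$ grow like $o(\sqrt g)$. Theorem~B gives $\sup\|\II_f\|\to0$ as soon as $d=o(g)$, and we will see that this range cannot be enlarged. On the other hand, our Riemann surfaces are very special, and we do not treat the analogue in $\H^4$ given in the appendix of~\cite{Bro24}.

\subsection{Some context: triangle groups and modular equations}
\subsubsection{Triangle groups in $\PU(2,1)$}
Our representations are restrictions of representations of the $(2,3,12g-6)$ triangle group. Triangle groups were used by Anan'in--Grossi--Gusevskii~\cite{AGG11} to build discrete and faithful surface group representations with fractional Toledo invariant, by means of fundamental domains. Kapovich~\cite{Kap22} deduced from the rigidity of those examples that they have equivariant holomorphic maps. These are the closest earlier constructions that we know of; they do not estimate the second fundamental form. Representations of the modular group in $\PU(2,1)$ with a parabolic cusp were studied by Falbel--Parker~\cite{FP03}.

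\subsubsection{Modular differential equations}
The equations we use are standard in the theory of vector-valued modular forms, see Mason~\cite{Mas07} and Franc--Mason~\cite{FM16}. Chen--Lin--Yang~\cite{CLY22} have related third order modular equations to the $\SU(3)$ Toda system, that is, to curves in $\C\mathbb P^2$. After a change of variables our equation is hypergeometric~\cite{FM16}, so the existence of an invariant Hermitian form is an instance of the work of Beukers--Heckman~\cite{BH89}. As we need the size of its coefficients, we compute it directly. What is new here is the choice of exponents and the estimates, uniform in the genus, that follow from it.

\section{Holomorphic curves near a complex geodesic}

We identify $\H^2_\C$ with the unit ball of $\C^2$, with K\"ahler form $\omega=-\frac i2\partial\bar\partial\log(1-|z|^2)$. The sectional curvature lies in $[-4,-1]$, the metric dominates the Euclidean one, and
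\begin{equation}\label{eq:dist}
\cosh^2\dist(z,z')=\frac{|1-\langle z,z'\rangle|^2}{(1-|z|^2)(1-|z'|^2)}\,.
\end{equation}
We let $\|\II_f\|$ be the operator norm of the second fundamental form. Another choice of norm, or of scale for the metric, would only change the constant $C$. If $f$ is a smooth $\rho$-equivariant map, then
\begin{equation}\label{eq:tol}
\Tol(\rho)=-\frac2\pi\int_{\Sigma_g}f^*\omega\,.
\end{equation}
The sign is that of~\cite{Bro24}: a holomorphic totally geodesic embedding gives $2-2g$.

\begin{definition}
A representation $\rho:\pi_1\Sigma_g\to\PU(2,1)$ is \emph{almost-Fuchsian} if there is a $\rho$-equivariant minimal immersion $f:\widetilde\Sigma_g\to\H^2_\C$ with $\sup\|\II_f\|<1$.
\end{definition}

The induced metric is then complete, since $\Sigma_g$ is compact. Holomorphic immersions in a K\"ahler manifold are minimal, so Theorem~B implies Theorem~A: take $g$ so large that $d\leq\eps g$ and $Cd/g<\min(\eta,1)$.

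For a holomorphic map, a bound on $\II_f$ follows from a $C^0$ estimate.

\begin{lemma}\label{lem:cauchy}
There are absolute constants $\sigma_0,C_0>0$ such that the following holds. Let $0<\alpha<\frac13$, and let $f$ be a holomorphic map to $\H^2_\C$, defined near the disc
\[
U_\alpha=\{x\in\C:1-|x|^2\geq\alpha\}\,.
\]
Assume that $\dist\big(f(x),(x,0)\big)\leq\sigma\leq\sigma_0$ for all $x\in U_\alpha$. Then on $U_{3\alpha}$ the map $f$ is an immersion, and $\|\II_f\|\leq C_0\sigma$.
\end{lemma}

\begin{proof}
Let $x_0\in U_{3\alpha}$ and $\mu(\zeta)=\frac{\zeta+x_0}{1+\bar x_0\zeta}$. For $|\zeta|\leq\frac12$ we have
\[
1-|\mu(\zeta)|^2=\frac{(1-|x_0|^2)(1-|\zeta|^2)}{|1+\bar x_0\zeta|^2}\geq\frac{1-|\zeta|}{1+|\zeta|}\,(1-|x_0|^2)\geq\alpha\,.
\]
Choose $\hat\mu\in\PU(2,1)$ with $\hat\mu(\zeta,0)=(\mu(\zeta),0)$, and put $h=\hat\mu^{-1}\circ f\circ\mu$. On $|\zeta|\leq\frac12$, the point $h(\zeta)$ is within $\sigma$ of $(\zeta,0)$ for the hyperbolic distance, hence for the Euclidean one. By Cauchy's estimates, the $2$-jet of $h$ at $0$ is within $O(\sigma)$ of that of the totally geodesic immersion $\zeta\mapsto(\zeta,0)$. Near this fixed jet, all jets are immersive and the second fundamental form is a smooth function of the jet. Hence $\|\II_f(x_0)\|=\|\II_h(0)\|=O(\sigma)$.
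\end{proof}

\section{The modular differential equation}

\subsection{The equation and its monodromy}
Let $\calH$ be the upper half-plane, with coordinate $\tau=s+it$. We write $q^r=e^{2\pi ir\tau}$ and $\theta=\frac1{2\pi i}\frac d{d\tau}=q\frac d{dq}$. For $\gamma\in\SL(2,\Z)$ and a holomorphic function $y$ on $\calH$, put
\[
J_\gamma(\tau)=\gamma_{21}\tau+\gamma_{22}\,,\qquad(y|_k\gamma)(\tau)=J_\gamma(\tau)^{-k}\,y(\gamma\tau)\,.
\]
We need only the following classical properties of the Eisenstein series $E_2,E_4,E_6$, see~\cite{Zag08}. They are real power series in $q$ with constant term $1$, they converge for $|q|<1$, and
\[
E_4|_4\gamma=E_4\,,\qquad E_6|_6\gamma=E_6\,,\qquad E_2|_2\gamma=E_2+\frac{12}{2\pi i}\,\frac{J_\gamma'}{J_\gamma}\,.
\]
Let $D_k=\theta-\frac k{12}E_2$ be the Serre derivative. The chain rule gives
\[
D_k(y|_k\gamma)=(D_ky)|_{k+2}\gamma\quad\text{and}\quad\theta^2(y|_{-1}\gamma)=(\theta^2y)|_3\gamma\,,
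\]
the second formula being Bol's identity. Hence for any constants $a,b$, the operator
\begin{equation}\label{eq:L}
L=D_3\,\theta^2+aE_4D_{-1}+bE_6
\end{equation}
satisfies $L(y|_{-1}\gamma)=(Ly)|_5\gamma$. It is monic of order three with holomorphic coefficients, so its solutions on $\calH$ form a $3$-dimensional space, and this space is invariant under $|_{-1}$.

The indicial polynomial of $L$ at $q=0$ is $P(r)=r^3-\frac14r^2+a(r+\frac1{12})+b$. Given parameters $\alpha$ and $\delta$, we choose $a$ and $b$ so that the roots of $P$ are
\begin{equation}\label{eq:exponents}
r_0=-\frac\alpha2-\frac\delta3\,,\qquad r_1=\frac\alpha2-\frac\delta3\,,\qquad r_2=\frac14+\frac{2\delta}3\,.
\end{equation}
This is possible because their sum is $\frac14$. Then $a$ and $b$ are real polynomials in $(\alpha,\delta)$, which vanish at $(0,0)$.

\begin{notation}
Unless stated otherwise, $0<\alpha\leq\delta\leq\delta_0$, where $\delta_0$ is a sufficiently small absolute constant. All constants implied by $O(\cdot)$ are absolute. In particular $\alpha^2=O(\alpha\delta)$.
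\end{notation}

\begin{proposition}\label{prop:frobenius}
The equation $Ly=0$ has a basis of solutions $F_j=q^{r_j}\phi_j(q)$, $j=0,1,2$, where $\phi_j$ is a real power series with $\phi_j(0)=1$. The $\phi_j$ are jointly holomorphic in $(q,\alpha,\delta)$ for $|q|<\frac34$ and $(\alpha,\delta)$ near $0\in\C^2$. Uniformly for $|q|\leq\frac23$,
\begin{equation}\label{eq:phi}
\phi_0=1+O(\delta)\,,\qquad\phi_1/\phi_0=1+O(\alpha\delta)\,,\qquad\phi_2=O(1)\,.
\end{equation}
\end{proposition}

\begin{proof}
This is the method of Frobenius. Allow $\alpha,\delta$ to be complex, of modulus less than $\frac1{10}$, so that $|r_i-r_j|\leq\frac12$. Write $L=P(\theta)+\sum_{l\geq1}q^lP_l(\theta)$, where $P_l$ has degree at most $2$ and coefficients $O((4/3)^l)$. The coefficients $e_n$ of $\phi_j$ are determined by $e_0=1$ and
\[
P(r_j+n)\,e_n=-\sum_{m<n}P_{n-m}(r_j+m)\,e_m\,.
\]
Since $|P(r_j+n)|\geq n^3/8$ for $n\geq1$, they are holomorphic in $(\alpha,\delta)$, and the numbers $b_n=(3/4)^n|e_n|$ satisfy $b_n\leq\frac Kn\sum_{m<n}b_m$ for an absolute constant $K$. So $b_n\leq\prod_{m=1}^n(1+K/m)$ grows at most polynomially, and the series converges locally uniformly in all variables for $|q|<\frac34$. The solutions $F_j$ continue to the simply connected domain $\calH$. They are independent when $0<\alpha\leq\delta$, because the exponents are then distinct modulo $\Z$.

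At $\alpha=\delta=0$ we have $L=D_3\theta^2$, which kills $1$ and $\tau$, so $\phi_0=1$ there. This gives the first estimate, and the third is clear. Whenever $\alpha=0$ we have $\phi_1=\phi_0$. Thus $\phi_1-\phi_0=\alpha\psi$, where $\psi$ is holomorphic in all variables and vanishes at $q=0$. As $(\alpha,\delta)\to0$, the solution
\[
\frac{F_1-F_0}\alpha=\frac{q^{r_1}-q^{r_0}}\alpha\,\phi_0+q^{r_1}\psi
\]
tends to $2\pi i\tau+\psi(q,0,0)$. Hence $D_3\theta^2$ kills $\psi(q,0,0)$, a power series without constant term. No positive integer is a root of $P$, so $\psi(q,0,0)=0$. Therefore $\psi=O(\delta)$, which gives the second estimate.
\end{proof}

Let $F$ be the column vector $(F_0,F_1,F_2)$. It has no zero, since the Wronskian has none. The invariance of the space of solutions defines a representation $R:\SL(2,\Z)\to\mathrm{GL}(3,\C)$ by
\begin{equation}\label{eq:equiv}
J_\gamma(\tau)\,F(\gamma\tau)=R(\gamma)F(\tau)\,.
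\end{equation}
We use the generators $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Clearly $R(-I)=-I$ and $R(T)=\diag(e^{2\pi ir_j})$.

\begin{lemma}\label{lem:reflection}
The matrix $M=-iR(S)$ is a real involution with eigenvalues $1,-1,1$, and $\Tr(MR(T))=0$. The real vector $v=F(i)+4\pi\,\theta F(i)$ satisfies $Mv=-v$.
\end{lemma}

\begin{proof}
We have $M^2=-R(-I)=I$. On the imaginary axis, \eqref{eq:equiv} reads
\begin{equation}\label{eq:axis}
t\,F(i/t)=MF(it)\,.
\end{equation}
The $F_j$ are real and independent there, so $M$ is real. Evaluating and differentiating~\eqref{eq:axis} at $t=1$ gives $MF(i)=F(i)$ and $F(i)+2\pi\theta F(i)=-2\pi M\theta F(i)$. Hence $Mv=-v$.

Suppose that $\gamma$ fixes $\tau_0\in\calH$, and let $\lambda=J_\gamma(\tau_0)$, so that $\gamma'(\tau_0)=\lambda^{-2}$. Filtering the solutions by their order of vanishing at $\tau_0$, which is $0$, $1$ or $2$, we see that $R(\gamma)$ has eigenvalues $\lambda,\lambda^{-1},\lambda^{-3}$. For $\gamma=S$ and $\tau_0=i$, these are $i,-i,i$. For $\gamma=ST$ and $\tau_0=e^{2\pi i/3}$, they are $e^{i\pi/3},e^{-i\pi/3},-1$, whose sum is zero.
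\end{proof}

\subsection{The invariant Hermitian form}
A Hermitian form is preserved by $R(T)$ as soon as it is diagonal. We choose its coefficients so that $M$ is the orthogonal reflection along $v$.

\begin{proposition}\label{prop:form}
The representation $R$ preserves a Hermitian form
\[
B(z,z)=-|z_0|^2+c_1|z_1|^2+c_2|z_2|^2\,,
\]
where $c_1,c_2>0$ satisfy $c_1=1+O(\alpha\delta)$ and $c_2=O(\alpha\delta)$.
\end{proposition}

\begin{proof}
We first estimate $v$. By~\eqref{eq:phi} and Cauchy's estimates, at $\tau=i$ we have $F_0=1+O(\delta)$, $\theta F_0=O(\delta)$, and
\[
F_1/F_0=1-2\pi\alpha+O(\alpha\delta)\,,\qquad\theta(F_1/F_0)=\alpha+O(\alpha\delta)\,.
\]
Since $v_1=(F_1/F_0)\,v_0+4\pi F_0\,\theta(F_1/F_0)$ at that point, we get
\begin{equation}\label{eq:v}
v_0=1+O(\delta)\,,\qquad v_1/v_0=1+2\pi\alpha+O(\alpha\delta)\,.
\end{equation}
At $\alpha=\delta=0$, the function $\theta^2F_2=\frac1{16}q^{1/4}(1+O(q))$ solves the first order equation $D_3y=0$. It therefore has no zero, and is positive for $q>0$. Integrating twice from $q=0$, we find that $\theta F_2$ and $F_2$ are positive too, so $v_2>0$. By continuity, $1/v_2=O(1)$ for small parameters.

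By Lemma~\ref{lem:reflection}, there is $w\in\R^3$ such that $Mz=z-2\big(\sum_jw_jz_j\big)v$ and $\sum_jw_jv_j=1$. Put $p_j=v_jw_j$ and
\[
B_0(z,z')=\sum_j\frac{p_j}{v_j^2}\,z_j\overline{z'_j}\,.
\]
Then $B_0(v,v)=1$ and $Mz=z-2B_0(z,v)v$. So $B_0$ is preserved by $R(S)=iM$ and by $R(T)$, hence by $R$.

It remains to find the $p_j$. The diagonal entries of $M$ are the real numbers $m_j=1-2p_j$, and their sum is $1$. After multiplication by $e^{2\pi i\delta/3}$, the relation $\Tr(MR(T))=0$ becomes
\[
m_0e^{-i\pi\alpha}+m_1e^{i\pi\alpha}+im_2e^{2\pi i\delta}=0\,.
\]
Its real and imaginary parts are
\[
(1-m_2)\cos\pi\alpha=m_2\sin2\pi\delta\,,\qquad(m_0-m_1)\sin\pi\alpha=m_2\cos2\pi\delta\,.
\]
From these we obtain
\[
p_2=\frac{\sin2\pi\delta}{2(\cos\pi\alpha+\sin2\pi\delta)}>0\,,\qquad p_1+p_0=1-p_2=1+O(\delta)\,,\qquad p_1-p_0=\frac{1+O(\delta)}{2\pi\alpha}\,.
\]
Consequently
\[
-p_0=\frac{1+O(\delta)}{4\pi\alpha}>0\,,\qquad\frac{p_1}{-p_0}=1+\frac{p_1+p_0}{-p_0}=1+4\pi\alpha+O(\alpha\delta)\,,\qquad\frac{p_2}{-p_0}=O(\alpha\delta)\,.
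\]
Let $B=-(v_0^2/p_0)B_0$, so that $c_j=\frac{p_j}{-p_0}\big(\frac{v_0}{v_j}\big)^2>0$ for $j=1,2$. Then $c_2=O(\alpha\delta)$. By~\eqref{eq:v} the terms $4\pi\alpha$ cancel in $c_1$, which leaves $c_1=1+O(\alpha\delta)$.
\end{proof}

Thus the holomorphic map
\begin{equation}\label{eq:f}
f=[F_0:\sqrt{c_1}\,F_1:\sqrt{c_2}\,F_2]:\calH\longrightarrow\C\mathbb P^2
\end{equation}
is equivariant for a representation $\hat\rho:\PSL(2,\Z)\to\PU(2,1)$, namely the projectivization of $R$ conjugated by $\diag(1,\sqrt{c_1},\sqrt{c_2})$. We view $\H^2_\C$ in $\C\mathbb P^2$ through $(z_1,z_2)\mapsto[1:z_1:z_2]$.

\section{Construction of the almost-Fuchsian immersions}

In this section we prove Theorem~B. Fix integers $g\geq2$ and $d\geq1$ with $d/g\leq\delta_0$, and set
\[
N=12g-6\,,\qquad\alpha=\frac1N\,,\qquad\delta=\frac dN\,.
\]
Then $0<\alpha\leq\delta\leq d/g$ and $\alpha\leq\frac1{18}$. The surface is provided by a classical fact.

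\begin{lemma}\label{lem:surface}
There is a torsion-free subgroup $\Gamma<\PSL(2,\Z)$ of index $N$ such that $\Gamma\backslash\calH$ has genus $g$ and exactly one cusp.
\end{lemma}

\begin{proof}
The commutator subgroup of $\PSL(2,\Z)$ is torsion-free of index $6$, and it uniformizes a once-punctured torus. So it is free on two generators whose commutator is the loop around the puncture. Let them act on $\Z/(2g-1)$ by $m\mapsto m+1$ and $m\mapsto-m$. Their commutator is a translation by $\pm2$, which is a single cycle since $2g-1$ is odd. The associated cover of degree $2g-1$ is thus connected, with one puncture and Euler characteristic $1-2g$. Hence it has genus $g$.
\end{proof}

Let $\Sigma_g$ be the closed Riemann surface obtained by filling in the cusp of $\Gamma\backslash\calH$. The only cusp has width equal to the index $N$, so $x=q^{1/N}$ is a local coordinate there. If $\Gamma_0$ is the normal closure of $T^N$ in $\Gamma$, then $\pi_1\Sigma_g=\Gamma/\Gamma_0$, and $\widetilde\Sigma_g$ is $\Gamma_0\backslash\calH$ with its punctures filled in.

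\begin{proof}[Proof of Theorem~B]
\emph{The map descends to $\widetilde\Sigma_g$.} By~\eqref{eq:exponents},
\[
N(r_1-r_0)=1\quad\text{and}\quad N(r_2-r_0)=\frac N4+\frac12+d=3g-1+d
\]
are integers. So $R(T^N)$ is scalar, and $\hat\rho|_\Gamma$ factors through a representation $\rho:\pi_1\Sigma_g\to\PU(2,1)$. In the coordinate $x$, the map~\eqref{eq:f} is
\begin{equation}\label{eq:fx}
f(x)=(f_1,f_2)=\Big(\sqrt{c_1}\;x\,\frac{\phi_1}{\phi_0}(x^N)\,,\ \sqrt{c_2}\;x^{3g-1+d}\,\frac{\phi_2}{\phi_0}(x^N)\Big)\,,
\end{equation}
which is holomorphic at $x=0$. By equivariance $f$ extends across all the punctures, and defines a $\rho$-equivariant holomorphic map $\widetilde\Sigma_g\to\C\mathbb P^2$.

\smallskip
\emph{The second fundamental form.} On the disc $U_\alpha$ of Lemma~\ref{lem:cauchy} we have $|x^N|\leq(1-\frac1N)^{N/2}\leq e^{-1/2}<\frac23$. Propositions~\ref{prop:frobenius} and~\ref{prop:form} therefore give, on $U_\alpha$,
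\[
f_1=x+O(\alpha\delta)\,,\qquad|f_2|^2=O(\alpha\delta)\,.
\]
Since $1-|x|^2\geq\alpha$, both $1-|f|^2$ and $1-f_1\bar x$ are of the form $(1-|x|^2)(1+O(\delta))$. So $f(U_\alpha)\subset\H^2_\C$, and~\eqref{eq:dist} yields
\[
\cosh^2\dist\big(f(x),(x,0)\big)=1+O(\delta)\,,\quad\text{that is,}\quad\dist\big(f(x),(x,0)\big)=O(\sqrt\delta)\,.
\]
By Lemma~\ref{lem:cauchy}, on $U_{3\alpha}$ the map $f$ is an immersion with $\|\II_f\|^2=O(\delta)$.

Every point of $\calH$ is equivalent under $\PSL(2,\Z)$ to a point with $t\geq\sqrt3/2$. Such a point satisfies $|x|^2=e^{-4\pi\alpha t}\leq e^{-10\alpha}\leq1-3\alpha$, so $x\in U_{3\alpha}$. The cusp $x=0$ lies in $U_{3\alpha}$ as well. As $f$ is equivariant under the whole modular group, it maps all of $\widetilde\Sigma_g$ to $\H^2_\C$, and is everywhere an immersion with $\|\II_f\|^2=O(\delta)=O(d/g)$.

\smallskip
\emph{The Toledo invariant.} Consider on $\calH$ the positive function
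\[
u=-\frac{B(F,F)}t=\frac{|F_0|^2(1-|f|^2)}t\,.
\]
It is invariant under the modular group, by~\eqref{eq:equiv} and because $\operatorname{Im}\gamma\tau=|J_\gamma(\tau)|^{-2}\,t$. The function $F_0$ has no zero, since $f$ takes values in the ball, so $\log|F_0|^2$ is harmonic. With $\Delta=\partial_s^2+\partial_t^2$, we get
\[
4f^*\omega=-\Delta\log(1-|f|^2)\,ds\wedge dt=\big(t^{-2}-\Delta\log u\big)\,ds\wedge dt\,.
\]
We integrate over $\Gamma\backslash\calH$. The first term gives the hyperbolic area $2\pi(2g-1)$. Near the cusp, \eqref{eq:fx} shows that $\log u$ is the sum of $-4\pi r_0t-\log t$ and of a smooth function of $x$. So $\partial_t\log u\to-4\pi r_0$ uniformly as $t\to\infty$, and by Stokes' theorem
\[
\int_{\Gamma\backslash\calH}\Delta\log u\;ds\wedge dt=\lim_{t\to\infty}\int_0^N\partial_t\log u\;ds=-4\pi Nr_0=2\pi+\frac{4\pi d}3\,.
\]
Hence $\int_{\Sigma_g}f^*\omega=\pi\big(g-1-\frac d3\big)$, and~\eqref{eq:tol} gives $\Tol(\rho)=2-2g+\frac23d$. This proves Theorem~B with $\eps=\delta_0$, and with it Theorem~A.
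\end{proof}

\begin{remark}[Optimality]
Let $f$ be any equivariant holomorphic immersion whose holonomy has Toledo invariant $2-2g+\frac23d$. The induced metric has area $\pi(g-1-\frac d3)$ by~\eqref{eq:tol}, and curvature $-4-2\|\II_f\|^2$ by the Gauss equation. By the Gauss--Bonnet formula, the mean value of $\|\II_f\|^2$ is exactly $\frac{2d}{3g-3-d}$. So the bound of Theorem~B is optimal up to the value of $C$, and $\sup\|\II_f\|\to0$ forces $d=o(g)$.
\end{remark}

\end{document}
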